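\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BBW}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}

\title{Smooth approximation of stochastic differential equations\\ throughout the Gaussian domain of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
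\maketitle

\begin{abstract}
Consider the equation $dX_n=a(X_n)\,dt+b(X_n)\,dW_n$, where $W_n$ is the rescaled time integral of a H\"older observable along a flow or map modeled by a Young tower. Convergence of $X_n$ to the solution of a stochastic differential equation is known when the return time of the tower has a moment of order greater than two and $b$ is at least twice differentiable.

We treat every return time in the domain of attraction of the normal law, with $a$ Lipschitz and $b$ of class $C^1$. For square integrable return times, all weak limits solve the equation found by Kelly and Melbourne. For return times of infinite variance, we give a necessary and sufficient condition for convergence and show that it does not follow from the weak invariance principle. The condition holds for the Bunimovich stadium and for the critical intermittent map, with normalization $\sqrt{n\log n}$. The class of return times cannot be enlarged, and $C^1$ cannot be replaced by Lipschitz.

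The proof uses the martingale problem in place of rough path theory, and applies to fast--slow systems that are not of product form.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\phi_t$ be a flow with an ergodic invariant probability measure $\nu$, and let $v$ be an $\R^e$-valued observable of mean zero. Given constants $\eps_n\to0$, form the processes
\[
W_n(t)=\eps_n\int_0^{nt}v\circ\phi_s\,ds,\qquad \BBW_n(t)=\int_0^tW_n\otimes dW_n .
\]
For $a:\R^d\to\R^d$, $b:\R^d\to\R^{d\times e}$ and $\xi\in\R^d$, let $X_n$ solve
\begin{equation}\label{eq-ODE}
dX_n=a(X_n)\,dt+b(X_n)\,dW_n,\qquad X_n(0)=\xi .
\end{equation}
Many chaotic flows satisfy the weak invariance principle (WIP): $W_n$ converges weakly to a Brownian motion $W$ with some covariance matrix $\Sigma$. In one dimension this determines the limit of $X_n$ \cite{WZ}, but in general it does not \cite{McShane}.

Kelly and Melbourne \cite{KM16} identified the limit for Axiom~A flows, with $\eps_n=n^{-1/2}$, $a\in C^{1+}$ and $b\in C^{2+}$. It solves the It\^o stochastic differential equation (SDE)
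\begin{equation}\label{eq-SDE}
dX=\Big\{a(X)+\sum_{\beta,\gamma}E^{\beta\gamma}\,Db^\gamma(X)\,b^\beta(X)\Big\}dt+b(X)\,dW,\qquad X(0)=\xi .
\end{equation}
Here $b^\beta$ is the $\beta$th column of $b$, and $E$ is the matrix in the \emph{iterated WIP}
\begin{equation}\label{eq-IWIP}
(W_n,\BBW_n)\to_w(W,\BBW),\qquad \BBW(t)=\int_0^tW\otimes dW+Et .
\end{equation}
(The order of the indices in \eqref{eq-SDE} is forced by \eqref{eq-IWIP}. It agrees with \cite{CFKMZ} and is opposite to the order printed in \cite{KM16}.) The same question arises for maps, with integrals replaced by left endpoint sums and \eqref{eq-ODE} by its Euler scheme of step $1/n$. We treat flows and maps together.

\head{The known range.}
For a system modeled by a Young tower \cite{Y98,Y99} whose return time $r$ has tails $O(t^{-\beta})$, convergence was proved in \cite{KM16} for $\beta>\frac{11}2$ and $b\in C^3$. Noise that is not of product form was handled in \cite{KM17}. Korepanov, Kosloff and Melbourne \cite{KKM}, together with Chevyrev et al.\ \cite{CFKMZ}, reached $r\in L^p$ for all $p>2$ in the nonuniformly expanding case. Fleming-V\'azquez \cite{FV} reached $\beta>2$ for nonuniformly hyperbolic maps.

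These results rest on rough path theory. They need moments of $W_n$ of order greater than two, and more than two derivatives of $b$. However, the WIP holds when $r\in L^2$. It also holds, with normalization $\sqrt{n\log n}$, in examples where $r$ has infinite variance, such as the stadium billiard \cite{BG,LMM}. Moreover, \eqref{eq-SDE} involves only one derivative of $b$. We close both gaps.

\head{Young towers.}
A system modeled by a Young tower is a factor of a suspension $\Omega=\{(y,u):y\in\Lambda,\ 0\le u<r(y)\}$ over a uniformly hyperbolic map $f$ of $(\Lambda,\mu)$ with a countable Markov partition. The precise assumptions are in Section~\ref{sec-main}. They include Axiom~A flows and do not require $\phi_t$ to be mixing. In this Introduction, $v$ is H\"older with mean zero, $a$ is bounded and Lipschitz, and $b\in C^1_b$. Set $\bar r=\int r\,d\mu$ and
\[
H(y,u)=\int_0^uv(y,s)\,ds,\qquad \tilde v(y)=H(y,r(y)),\qquad \ell(t)=\int_{\{r\le t\}}r^2\,d\mu .
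\]
The return time is in the domain of attraction of the normal law precisely when $\ell$ is slowly varying.

\begin{thm}[Finite variance]\label{thm-L2}
Suppose that $r\in L^2$ and let $\eps_n=n^{-1/2}$. Then $X_n$ is tight in $C([0,\infty),\R^d)$, and every weak limit solves \eqref{eq-SDE} with
\begin{align*}
\Sigma&=\frac1{\bar r}\int_\Lambda\tilde v\otimes\tilde v\,d\mu+\frac1{\bar r}\sum_{i\ge1}\int_\Lambda\big\{\tilde v\otimes(\tilde v\circ f^i)+(\tilde v\circ f^i)\otimes\tilde v\big\}\,d\mu,\\
E&=\int_\Omega H\otimes v\,d\nu+\frac1{\bar r}\sum_{i\ge1}\int_\Lambda\tilde v\otimes(\tilde v\circ f^i)\,d\mu .
\end{align*}
Hence $X_n\to_wX$ whenever \eqref{eq-SDE} has uniqueness in law. This is so if $Db$ is Lipschitz, or if $b\Sigma b^T$ is everywhere positive definite.
\end{thm}

\begin{thm}[Infinite variance]\label{thm-inf}
Suppose that $\ell$ is slowly varying and unbounded. Choose $\eps_n\to0$ with $n\eps_n^2\ell(1/\eps_n)\asymp1$, and define
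\[
\Sigma_n=\frac{n\eps_n^2}{\bar r}\int_{\{r\le1/\eps_n\}}\tilde v\otimes\tilde v\,d\mu,\qquad
E_n=n\eps_n^2\int_{\{r\le1/\eps_n\}}H\otimes v\,d\nu .
\]
\begin{enumerate}
\item[(a)] The sequence $(\Sigma_n,E_n)$ is bounded. Along any subsequence on which it has a limit $(\Sigma,E)$, the conclusion of Theorem~\ref{thm-L2} holds with these matrices.
\item[(b)] The following are equivalent: \textup{(i)} $(\Sigma_n,E_n)$ converges; \textup{(ii)} the iterated WIP \eqref{eq-IWIP} holds for some $\Sigma,E$; \textup{(iii)} $X_n$ converges weakly for all $d$, $\xi$, $a$ and all $b\in C^2_b$.
\end{enumerate}
\end{thm}

For an individual observable, the second moment of $r$ can be replaced by a condition on $v$. Apart from a supremum over partition elements, it is the condition $|H||v|\in L^1(\Omega)$ that appears in \cite[Theorem~6.1]{KM16} as a hypothesis for the iterated WIP.

\begin{thm}[Integrable return time]\label{thm-L1}
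Suppose that $r\in L^1$ and that $\int_0^r|H||v|\,du\le Q$, where $Q\in L^1(\Lambda)$ is constant on partition elements. Let $\eps_n=n^{-1/2}$ and $b\in C^2_b$. Then $X_n\to_wX$, where $X$ solves \eqref{eq-SDE} with $\Sigma$ and $E$ as in Theorem~\ref{thm-L2}.
\end{thm}

\head{Optimality.}
If $\ell$ is not slowly varying, then some bounded observable on the tower fails to satisfy a nondegenerate WIP under any normalization (Proposition~\ref{prop-nec}). If $b$ is only Lipschitz, then $X_n$ can fail to converge even for a Bernoulli shift (Example~\ref{ex-Lip}). One might hope that, for $\ell$ slowly varying, the WIP always implies convergence of $X_n$. This is false (Example~\ref{ex-osc}), so the condition in Theorem~\ref{thm-inf}(b) cannot be dropped.

\head{Two examples with infinite variance.}
We verify that condition for the intermittent map of \cite{LSV} with parameter $\frac12$ and for the stadium billiard map. In both cases $\eps_n=(n\log n)^{-1/2}$, and the limit is a Stratonovich equation driven by a single Brownian motion. For the stadium, individual excursions do enclose area, but the contributions cancel by symmetry.

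\head{Structure of the proofs.}
We sample the slow variable at the returns to $\Lambda$ and compute the conditional mean of one increment of a test function. The obstacle is that the slow variable depends on the whole future of the fast orbit, so it is not adapted. Once very long excursions are discarded, each step is a map with Lipschitz constant $1+o(1)$, while the influence of a future symbol decays at a fixed exponential rate. Hence the slow variable is adapted up to a small error, and this error carries a factor $\eps_n$ (Lemma~\ref{lem-future}). The extra factor allows us to sum the correlations using only one derivative of $b$.

\head{Structure of the paper.}
Section~\ref{sec-main} states the result for general fast--slow systems. Section~\ref{sec-exc} contains the estimates for a single excursion, and Section~\ref{sec-cond} the conditional estimates. The theorems are proved in Section~\ref{sec-approx}. Section~\ref{sec-opt} concerns optimality, and Section~\ref{sec-app} gives the applications.

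\medskip
The method has a long history. Diffusion limits for equations driven by mixing processes go back to Khasminskii \cite{Kh} and to Papanicolaou and Kohler \cite{PK}. Lemma~\ref{lem-mart} is a form of the perturbed test function method \cite{EK}. The martingale problem was applied to deterministic fast dynamics by Dolgopyat \cite{D04,D05}; see also \cite{DSL}. Kifer \cite{Kifer} obtains strong approximations for bounded, approximately $\phi$-mixing noise and twice differentiable $b$. Orenshtein \cite{Or} proves a rough invariance principle under second moments for processes with independent regeneration blocks. When the noise is exact, the WIP alone suffices \cite{GM}. Return times in the domain of a non-Gaussian stable law are treated in \cite{CKM}, from which we borrow the idea of an excursion profile.

In some directions the rough path results remain more general than ours. They apply to any fast dynamics satisfying suitable moment bounds and an iterated WIP, they allow families of maps, and they need less regularity of the drift in the fast variable.

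\head{Notation.}
We write $\ll$ for an inequality up to a constant factor, and $\asymp$ when this holds in both directions. The space $C^k_b$ consists of functions whose derivatives of order $0,\dots,k$ are bounded and uniformly continuous. The operators $D$ and $\nabla$ act on the slow variable. The constants $C,K\ge2$ and $\theta\in(0,1)$ may be increased finitely many times without a change of name.

\section{Statement of the main result for fast--slow systems}\label{sec-main}

\subsection{The fast dynamics}

Let $f$ be the left shift on $\mathcal A^{\Z}$, where $\mathcal A$ is at most countable. Let $\mu$ be an invariant probability measure and $\Lambda$ an invariant Borel set of full measure. The partition elements are the level sets of $y_0$. Put $\cF_j=\sigma(y_i:i\le j)$ and $\cF^j=\sigma(y_i:i\ge j)$. Write $y\sim_my'$ if $y_i=y_i'$ for $|i|\le m$. We assume:
\begin{enumerate}
\item[(H1)] $|\mu(B\cap B')-\mu(B)\mu(B')|\le C\theta^i\mu(B)\mu(B')$ for all $B\in\cF_0$, $B'\in\cF^i$, $i\ge1$.
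\item[(H2)] $r:\Lambda\to(0,\infty)$ is integrable, and $r(y)\le C(1+r(y'))$ whenever $y_0=y_0'$.
\end{enumerate}
Let $\phi_t$ be the suspension flow on $\Omega$, with invariant measure $d\nu=\bar r^{-1}d\mu\,du$. In discrete time, $r$, $u$ and $t$ are integers, $du$ is counting measure, and $\int_s^t$ is the sum over $[s,t)$. Functions on $\Omega$ are extended by zero to $u\ge r(y)$.

\begin{defn}
A bounded function $w$ from $\Omega$ to a normed space is \emph{regular} if
\[
\int_0^\infty\|w(y,u)-w(y',u)\|\,du\le C(1+r(y))^K\theta^m\qquad\text{whenever }y\sim_my'.
\]
A flow or map on a bounded metric space $M$ is \emph{modeled by a Young tower} if there is a measure-preserving semiconjugacy $\pi:\Omega\to M$ such that
\begin{equation}\label{eq-model}
|r(y)-r(y')|+\operatorname{dist}(\pi(y,u),\pi(y',u))\le C(1+r(y))^K\theta^m
\end{equation}
whenever $y\sim_my'$ and $u<\min\{r(y),r(y')\}$.
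\end{defn}

By \eqref{eq-model}, H\"older observables on $M$ lift to regular observables on $\Omega$. From now on we work on $\Omega$, and the theorems in the Introduction are proved for all regular $v$ of mean zero.

\begin{rmk}
A basic set of an Axiom~A flow, with a H\"older equilibrium measure, is modeled by a suspension with H\"older roof over a mixing subshift of finite type, and (H1) holds for the corresponding Gibbs measure \cite{Bowen,BR}.

For the towers of \cite{Y98,Y99}, take $y$ to be the itinerary in the natural extension of the return map $F$ to the base. The quotient of $F$ is a full branch Gibbs--Markov map, which gives (H1) \cite{AD}. Condition \eqref{eq-model} follows from the standard estimate $\operatorname{dist}(F^mz,F^mz')\ll\theta^m+\theta^{s(z,z')-m}$, where $s$ is the separation time, and its counterpart along excursions; see \cite[Section~3]{FV}. The same applies to a Lipschitz flow over such a map, with a H\"older return time bounded above and below. The factor $(1+r)^K$ absorbs the time lag that builds up between two orbits during an excursion.
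\end{rmk}

\subsection{The slow dynamics}

Let $a,b:\R^d\times\Omega\to\R^d$ be measurable. We write $a_{y,u}$ and $b_{y,u}$ for the vector fields obtained by fixing $\omega=(y,u)$, and assume:
\begin{enumerate}
\item[(A)] $(y,u)\mapsto a_{y,u}$ is regular in the sup norm, and $\sup_{y,u}\Lip a_{y,u}<\infty$.
\item[(B)] $(y,u)\mapsto b_{y,u}$ is regular in the $C^1$ norm, the functions $Db_{y,u}$ are uniformly equicontinuous, and $\int_\Omega b(x,\omega)\,d\nu(\omega)=0$ for all $x$.
\end{enumerate}
Set $X_n(t)=x(nt)$, linearly interpolated in discrete time, where
\begin{equation}\label{eq-fs}
x(t)=\xi+\int_0^t\big\{n^{-1}a(x(s),\phi_s\omega)+\eps_nb(x(s),\phi_s\omega)\big\}\,ds .
\end{equation}
Define the vector fields $H_{y,u}=\int_0^ub_{y,s}\,ds$ and the induced coefficients
\[
\tilde a(\cdot,y)=\int_0^{r(y)}a_{y,u}\,du,\qquad
\tilde b(\cdot,y)=H_{y,r(y)},\qquad
\tilde c(\cdot,y)=\int_0^{r(y)}Db_{y,u}\,H_{y,u}\,du .
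\]
We consider two cases.
\begin{enumerate}
\item[(I)] $\ell$ is slowly varying, $\eps_n\to0$ and $n\eps_n^2\ell(1/\eps_n)\asymp1$. Put $\Lambda_n^*=\{r\le1/\eps_n\}$.
\item[(II)] $\eps_n=n^{-1/2}$, $\sup_{y,u}\|b_{y,u}\|_{C^2}<\infty$, and $\int_0^{r(y)}\|H_{y,u}\|_{C^2}\|b_{y,u}\|_{C^2}\,du\le Q(y)$ for some $Q\in L^1$ depending only on $y_0$. Put $\Lambda_n^*=\Lambda$.
\end{enumerate}
Let $\cL_ng=A_n\cdot\nabla g+\frac12V_n:D^2g$, where $f$ acts on the variable $y$ in the formulas
\begin{align*}
A_n&=\int_\Omega a\,d\nu+\frac{n\eps_n^2}{\bar r}\Big[\int_{\Lambda_n^*}\tilde c\,d\mu+\sum_{i\ge1}\int_\Lambda(D\tilde b\circ f^i)\,\tilde b\,d\mu\Big],\\
V_n&=\frac{n\eps_n^2}{\bar r}\Big[\int_{\Lambda_n^*}\tilde b\otimes\tilde b\,d\mu+\sum_{i\ge1}\int_\Lambda\big\{\tilde b\otimes(\tilde b\circ f^i)+(\tilde b\circ f^i)\otimes\tilde b\big\}\,d\mu\Big].
\end{align*}

\begin{thm}[Convergence to SDE, general coefficients]\label{thm-main}
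Assume \textup{(H1), (H2), (A), (B)}, and either \textup{(I)} or \textup{(II)}. Let the law of $\omega$ be absolutely continuous with respect to $\nu$. Then the functions $(A_n,V_n)$ are uniformly bounded and equicontinuous, and $X_n$ is tight in $C([0,\infty),\R^d)$.

If $(A_n,V_n)\to(A,V)$ pointwise and $X_n\to_wX$ along a subsequence, then $X$ solves the martingale problem for $\cL g=A\cdot\nabla g+\frac12V:D^2g$ with $X(0)=\xi$.
\end{thm}

\begin{cor}\label{cor-main}
Assume the hypotheses of Theorem~\ref{thm-main}.
\begin{enumerate}
\item[(a)] Suppose that $(A_n,V_n)\to(A,V)$ pointwise. Then $X_n$ converges weakly provided the martingale problem has a unique solution. This holds if $V$ is everywhere positive definite, or if $b_{y,u}$ is regular in the $C^2$ norm.
\item[(b)] If $X_n$ converges weakly for every $\xi$, then $(A_n,V_n)$ converges pointwise.
\end{enumerate}
\end{cor}

\section{Estimates for a single excursion}\label{sec-exc}

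We write $\eps=\eps_n$ and take $n$ large. Let $r_*(y)=\sup\{1+r(y'):y_0'=y_0\}$, which is integrable by (H2). Define
\[
\rho=r_*\ \text{ in case (I)},\qquad \rho=(Q+r_*)^{1/2}\ \text{ in case (II)}.
\]
In both cases $\rho$ depends only on $y_0$, $\rho\ge1$, and $r_*\le\rho^2$.

\begin{prop}\label{prop-rho}
There is a sequence $\delta_n\to0$ with $\delta_n\ge\eps^{1/2}$ such that, with $\Lambda_n=\{\eps\rho\le\delta_n\}$:
\begin{enumerate}
\item[(a)] $\rho\in L^{3/2}$ and $n^{-2/3}\ll\eps\ll n^{-1/2}$;
\item[(b)] $n\eps\int_{\Lambda_n^c}\rho\,d\mu\to0$ and $n\mu(\Lambda_n^c)\to0$;
\item[(c)] $\Lambda_n\subset\Lambda_n^*$, $\ n\eps^2\int_{\Lambda_n^*}\rho^2\,d\mu\ll1$ and $n\eps^2\int_{\Lambda_n^*\setminus\Lambda_n}\rho^2\,d\mu\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (I), for each $\delta\in(0,\frac12)$ we have $\ell(2t)\le(1+\delta)\ell(t)$ for large $t$. Hence $\ell(t)\ll t^{1/4}$, and for large $t$,
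\[
t\int_{\{r>t\}}r\,d\mu\le\sum_{i\ge0}2^{-i}\{\ell(2^{i+1}t)-\ell(2^it)\}\le4\delta\ell(t).
\]
Since $r\le\rho\ll1+r$, it follows that $\int_{\{\rho>t\}}\rho\,d\mu=o(\ell(t)/t)$. This gives (a) and the bound in (c). It also shows that $n\eps\int_{\{\eps\rho>\delta\}}\rho\,d\mu\to0$ for each fixed $\delta>0$. In case (II), the same three facts follow from $\rho\in L^2$.

Choose $\delta_n\to0$ so slowly that $\delta_n\ge\eps^{1/2}$ and $\delta_n^{-1}n\eps\int_{\Lambda_n^c}\rho\,d\mu\to0$. Then (b) holds. The limit in (c) follows from (b) in case (I), because $\eps\rho\ll1$ on $\Lambda_n^*$. In case (II) it follows by dominated convergence.
\end{proof}

Fix a bounded nondecreasing function $\kappa$, with $\kappa(0+)=0$ and $\kappa(t)\ge\min\{t,1\}$, that is a modulus of continuity for all the $Db_{y,u}$. Let $u+$ denote $u$ in continuous time and $u+1$ in discrete time.

\begin{prop}\label{prop-ind}
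We have $|\tilde a|\ll r_*$, $|\tilde b|+|D\tilde b|\ll\rho$ and $|\tilde c|\ll\rho^2$. As functions of $x$, the quantities $\tilde a$, $D\tilde b$ and $\tilde c$ have moduli of continuity $Cr_*\kappa$, $C\rho\kappa$ and $C\rho^2\kappa$ respectively. If $y\sim_my'$, then
\begin{gather*}
|\tilde a(\cdot,y)-\tilde a(\cdot,y')|_\infty+|\tilde c(\cdot,y)-\tilde c(\cdot,y')|_\infty\ll\rho^K\theta^m,\qquad
\|\tilde b(\cdot,y)-\tilde b(\cdot,y')\|_{C^1}\ll\rho^{3/2}\theta^m .
\end{gather*}
\end{prop}

\begin{proof}
In case (I), the assertions about $x$ follow by integrating (A) and (B) over an interval of length at most $\rho$. In case (II), use $C^2$ norms and suppress $y$. Then $\|H_t\|^2\le\int_0^t(\|H_u\|+\|H_{u+}\|)\|b_u\|\,du$ and $\|H_{u+}\|\le\|H_u\|+C$. Therefore
\begin{equation}\label{eq-II}
\sup_u\|H_u\|_{C^2}^2+\int_0^r\|H_{u+}\|_{C^2}\|b_u\|_{C^2}\,du\ll\rho^2,
\end{equation}
and the assertions about $x$ follow.

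In both cases, regularity and $r_*\le\rho^2$ give the bound $C\rho^K\theta^m$ for all three differences in $y$. The difference for $\tilde b$ is also $O(\rho)$. With $s=1/(2K-2)$,
\begin{equation}\label{eq-interp}
\min\{\rho,\rho^K\theta^m\}\le\rho^{1-s}(\rho^K\theta^m)^s=\rho^{3/2}\theta^{sm},
\end{equation}
so it remains to increase $\theta$.
\end{proof}

Let $\Phi_y^{s,t}$ be the solution map, from time $s$ to time $t$, for the time-dependent vector field $F_{y,u}=n^{-1}a_{y,u}+\eps b_{y,u}$. This field vanishes for $u\ge r(y)$, so $\Phi_y^{s,\infty}$ is well defined.

\begin{lemma}\label{lem-exc}
The following hold uniformly in $y\in\Lambda_n$, $x\in\R^d$ and $0\le s\le t\le\infty$.
\begin{enumerate}
\item[(a)] $|\Phi_y^{s,t}x-x|\ll\eps\rho$ and $\Lip\Phi_y^{s,t}\le1+C\eps\rho$.
\item[(b)] $|\Phi_y^{s,\infty}x-\Phi_{y'}^{s,\infty}x|\ll\eps\rho^{3/2}\theta^m$ whenever $y\sim_my'$.
\item[(c)] $\Phi_y^{0,\infty}x-x=(\eps\tilde b+\eps^2\tilde c+n^{-1}\tilde a)(x,y)+o(1)(\eps^2\rho^2+n^{-1}r_*)$ as $n\to\infty$.
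\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $y$ and write $x_u$ for the solution.

\emph{Parts (a) and (c) in case (I).} The field $F_u$ has sup norm and Lipschitz constant $O(\eps)$, and it acts for a time at most $\rho$. So (a) follows from Gronwall's inequality. For $s=0$, we deduce that $x_u-x=\eps H_u(x)+O(\eps^2\rho^2+n^{-1}\rho)$. Also,
\[
a_u(x_u)=a_u(x)+O(\eps\rho),\qquad b_u(x_u)=b_u(x)+Db_u(x)(x_u-x)+O(\eps\rho\,\kappa(C\delta_n)).
\]
Integrating $F_u(x_u)$ over $[0,r)$ and using $\eps\rho\le\delta_n$ gives (c).

\emph{Parts (a) and (c) in case (II).} Here $n^{-1}=\eps^2$. We use the classical averaging substitution $z_u=x_u-\eps H_u(x_u)$. By \eqref{eq-II}, the maps $\mathrm{id}-\eps H_u$ and their inverses are within $O(\eps\rho)$ of the identity in $C^1$. With $\iota=0$ in continuous time and $\iota=1$ in discrete time,
\[
z_t-z_s=\int_s^tY_u(x_u)\,du,\qquad
Y_u(x)=\eps^2a_u(x)-\eps\int_0^1DH_{u+}\big(x+\iota\lambda F_u(x)\big)\,d\lambda\;F_u(x).
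\]
By \eqref{eq-II} and $r\le\rho^2$, we have $\int_0^r(|Y_u|_\infty+\Lip Y_u)\,du\ll\eps^2\rho^2$. Gronwall's inequality for $z_u$ gives (a). The same bounds give, for $s=0$,
\[
x_r-x=\eps\tilde b(x_r)+\eps^2\tilde a(x)-\eps^2\int_0^rDH_{u+}(x)b_u(x)\,du+O(\eps^3\rho^3).
\]
In particular $x_r-x=\eps\tilde b(x)+O(\eps^2\rho^2)$, so $\eps\tilde b(x_r)=\eps\tilde b(x)+\eps^2D\tilde b(x)\tilde b(x)+O(\eps^3\rho^3)$. The product rule $D\tilde b\,\tilde b=\int_0^r(Db_uH_u+DH_{u+}b_u)\,du$ now gives (c).

\emph{Part (b).} By telescoping in time, the difference is at most
\[
\sup_t\Lip\Phi_y^{t,\infty}\int_0^\infty|F_{y,u}-F_{y',u}|_\infty\,du\ll\eps\rho^K\theta^m .
\]
It is also $O(\eps\rho)$ by (a). Apply \eqref{eq-interp}.
\end{proof}

\section{Conditional estimates}\label{sec-cond}

Let $\PP$ be the product of $\mu$ with a probability measure on $[0,\infty)$ that is equivalent to $du$. Then $\nu$ is absolutely continuous with respect to $\PP$. We adjoin the coordinate $u$ to every $\cF_j$ and write $\E_j=\E(\,\cdot\,|\cF_j)$ and $\rho_j=\rho\circ f^j$. By (H1),
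\begin{equation}\label{eq-psi}
|\E_jw-\E w|\ll\theta^i\,\E|w|\qquad\text{for $\cF^{j+i}$-measurable $w$ and $i\ge1$}.
\end{equation}
In particular, if $w,w'\ge0$ depend only on the symbols with indices in $(q,j]$ and $(j,\infty)$ respectively, then
\begin{equation}\label{eq-quasi}
\E_q(ww')\ll\E w\,\E w'.
\end{equation}
We shall repeatedly use that a function differs from its conditional expectation, given some of the coordinates, by at most its oscillation when those coordinates are fixed.

\subsection{Decay of correlations}

\begin{lemma}\label{lem-dec}
Let $\chi\ge0$ depend only on $y_0$. Suppose that $\Gamma:\Lambda\to\R$ satisfies $|\Gamma|\le\chi$, and that $|\Gamma(y)-\Gamma(y')|\le\chi(y)\theta^m$ whenever $y\sim_my'$. Then for $i\ge1$,
\[
|\E_{j-i}(\Gamma\circ f^j)-\E\Gamma|\ll\theta^{i/2}\,\E\chi .
\]
\end{lemma}

\begin{proof}
Let $m=[(i-1)/2]$ and $\Gamma_m=\E(\Gamma|y_{-m},\dots,y_m)$. Then $|\Gamma-\Gamma_m|\le\chi\theta^m$, and $\E_{j-i}(\chi\circ f^j)\ll\E\chi$. Now apply \eqref{eq-psi} to $\Gamma_m\circ f^j$.
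\end{proof}

If $\Gamma$ depends continuously on a parameter $x$, with the same $\chi$, then we may substitute an $\cF_{j-i}$-measurable random variable for $x$. This follows by approximating it with variables that take countably many values.

\begin{cor}\label{cor-coeff}
The terms of the series in $A_n$ and $V_n$ are $O(\theta^{i/4})$, uniformly in $x$. The functions $(A_n,V_n)$ are uniformly bounded and uniformly equicontinuous.
\end{cor}

\begin{proof}
Let $w,w'$ be components of $\tilde b(x,\cdot)$ or $D\tilde b(x,\cdot)$. They have mean zero by (B). With $p=[i/2]$, Proposition~\ref{prop-ind} gives $|w-\E_pw|\ll\rho^{3/2}\theta^p$. So by \eqref{eq-quasi} and Lemma~\ref{lem-dec},
\[
|\E(w\,w'\circ f^i)|\ll\theta^p\,\E(\rho_0^{3/2}\rho_i)+\E\big(|\E_pw|\,|\E_p(w'\circ f^i)|\big)\ll\theta^{i/4}.
\]
Each term has modulus of continuity $C\kappa$, so the sums are uniformly continuous. The integrals over $\Lambda_n^*$ are handled by Propositions~\ref{prop-rho}(c) and~\ref{prop-ind}.
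\end{proof}

\subsection{Dependence on the future}

For $(y,u)\in\Lambda\times[0,\infty)$, define $x_0=\xi$ and
\[
x_1=\Phi_y^{u,\infty}x_0,\qquad x_{j+1}=\Phi_{f^jy}^{0,\infty}x_j\quad(j\ge1),
\]
except that $x_{j+1}=x_j$ whenever $f^jy\notin\Lambda_n$, $j\ge0$. By Lemma~\ref{lem-exc}(a),
\begin{equation}\label{eq-step}
|x_{j+1}-x_j|\ll\min\{\eps\rho_j,\delta_n\}.
\end{equation}
Let $k=\lceil(\log n)^2\rceil$. We call a quantity \emph{negligible} if it is $O(n^{-c})$ for every $c$. For example, $n^C\theta^{k/2}$ is negligible.

\begin{lemma}\label{lem-future}
Let $S_j=\sum_{0\le l<j}\theta^{(j-l)/2}(1_{\Lambda_n}\rho^{3/2})\circ f^l$. Suppose that $p\ge j$ and that $y_i=y_i'$ for all $i\le p$. Then
\[
|x_j(y,u)-x_j(y',u)|\ll\eps\theta^{p-j}S_j,\qquad\text{and hence}\qquad|x_j-\E_px_j|\ll\eps\theta^{p-j}S_j .
\]
Moreover $S_j\ll n$, and $\E_qS_j\ll1$ for $j\ge q+k$.
\end{lemma}

\begin{proof}
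Let $d_l=|x_l(y,u)-x_l(y',u)|$. For $l<j$ we have $f^ly\sim_{p-l}f^ly'$, so Lemma~\ref{lem-exc}(a),(b) gives
\[
d_{l+1}\le(1+C\delta_n)d_l+C\eps\theta^{p-l}(1_{\Lambda_n}\rho^{3/2})(f^ly).
\]
For large $n$ we have $1+C\delta_n\le\theta^{-1/2}$, and the first assertion follows by iteration from $d_0=0$. On $\Lambda_n$ we have $\rho^{3/2}\le\eps^{-3/2}\ll n$, so $S_j\ll n$. In $\E_qS_j$, the terms with $l\le q$ contribute $O(n\theta^{k/2})$. The remaining terms contribute $O(\E\rho^{3/2})$ by \eqref{eq-psi}.
\end{proof}

For a function $\Gamma(x,y)$, write $\bar\Gamma(x)=\int\Gamma(x,y)\,d\mu(y)$.

\begin{lemma}[Averaging]\label{lem-avg}
Let $\chi_n\le n^C$ be nonnegative and $\cF^0$-measurable. Suppose that $|\Gamma_n|\le\chi_n$, that $\Gamma_n(\cdot,y)$ has modulus of continuity $\chi_n(y)\kappa$, and that $|\Gamma_n(x,y)-\Gamma_n(x,y')|\le n^C\theta^m$ whenever $y\sim_my'$. Then, uniformly in $q\ge0$ and $j\ge q+4k$,
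\[
\big|\E_q\{\Gamma_n(x_j,f^jy)-\bar\Gamma_n(x_j)\}\big|\le o(1)\,\E\chi_n+\text{a negligible term}.
\]
\end{lemma}

\begin{proof}
Let $z=\E_{j-2k}x_{j-3k}$. By Lemma~\ref{lem-future} and \eqref{eq-step},
\[
|x_j-z|\le\zeta:=n^{-1}+C\eps\sum_{j-3k\le l<j}\rho_l .
\]
Since $\E\zeta\ll k\eps\to0$, we have $\E\kappa(\zeta)\to0$. Replacing $x_j$ by $z$ in both terms costs at most
\[
\E_q\{\kappa(\zeta)(\chi_n\circ f^j+\E\chi_n)\}\ll\E\kappa(\zeta)\,\E\chi_n,
\]
by \eqref{eq-quasi}. Finally, Lemma~\ref{lem-dec} with constant $\chi$ gives $|\E_{j-2k}\Gamma_n(z,f^jy)-\bar\Gamma_n(z)|\ll n^C\theta^k$.
\end{proof}

\subsection{The mean of one increment}

\begin{prop}\label{prop-one}
Let $g\in C_b^3(\R^d)$. Uniformly in $q\ge0$ and $j\ge q+5k$,
\[
\big\|\E_q\{g(x_{j+1})-g(x_j)-n^{-1}\bar r\,\cL_ng(x_j)\}\big\|_\infty=o(n^{-1}).
\]
\end{prop}

\begin{proof}
All estimates below are uniform in $q$, $j$ and the sample point.

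\emph{Step 1: Taylor expansion.} Define
\[
G_0=1_{\Lambda_n}\nabla g\cdot\tilde a,\qquad G_1=1_{\Lambda_n}\nabla g\cdot\tilde b,\qquad
G_2=1_{\Lambda_n}\big(\nabla g\cdot\tilde c+\tfrac12D^2g:\tilde b\otimes\tilde b\big).
\]
By Lemma~\ref{lem-exc}(a),(c) and $\eps\rho\le\delta_n$ on $\Lambda_n$,
\[
g(x_{j+1})-g(x_j)=(n^{-1}G_0+\eps G_1+\eps^2G_2)(x_j,f^jy)+o(1)\,(1_{\Lambda_n}\eps^2\rho^2+n^{-1}r_*)\circ f^j .
\]
The last term has conditional expectation $o(n^{-1})$ by Proposition~\ref{prop-rho}(c) and \eqref{eq-psi}.

Apply Lemma~\ref{lem-avg} to $G_0$ with $\chi_n=C1_{\Lambda_n}r_*$, and to $G_2$ with $\chi_n=C1_{\Lambda_n}\rho^2$. Up to $o(n^{-1})$, we may then replace $G_0$ and $G_2$ by $\bar G_0$ and $\bar G_2$. Here $\bar G_0\to\bar r\,\nabla g\cdot\int a\,d\nu$ uniformly. By Proposition~\ref{prop-rho}(c), we may also replace $\Lambda_n$ by $\Lambda_n^*$ in $\bar G_2$.

Since $\tilde b$ has mean zero, $\|\bar G_1\|_{C^1}\ll\int_{\Lambda_n^c}\rho\,d\mu=o((n\eps)^{-1})$. So we may replace $G_1$ by $G=G_1-\bar G_1$. Define
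\[
\Psi_i(x)=\int\nabla(\nabla g\cdot\tilde b)(x,f^iy)\cdot\tilde b(x,y)\,d\mu(y).
\]
Then $\frac{n\eps^2}{\bar r}\sum_{i\ge1}\Psi_i$ is exactly the contribution of the two series to $\cL_ng$. As $n\eps^2\ll1$, it remains to show that
\begin{equation}\label{eq-goal}
\E_q\Big\{G(x_j,f^jy)-\eps\sum_{i\ge1}\Psi_i(x_j)\Big\}=o(\eps).
\end{equation}

\emph{Step 2: telescoping.} Write
\[
G(x_j,f^jy)=G(x_{j-3k},f^jy)+\sum_{i=1}^{3k}\Delta_i,\qquad
\Delta_i=G(x_{j-i+1},f^jy)-G(x_{j-i},f^jy).
\]
The functions $G(x,\cdot)$ and $\nabla G(x,\cdot)$ have mean zero and satisfy the hypotheses of Lemma~\ref{lem-dec} with $\chi=C\rho^{3/2}$. Also $|\nabla G|\ll\min\{\rho,\eps^{-1}\}$. By Lemma~\ref{lem-future}, replacing $x_{j-3k}$ by $\E_{j-2k}x_{j-3k}$ causes a negligible error. Lemma~\ref{lem-dec} then shows that $\E_qG(x_{j-3k},f^jy)$ is negligible.

\emph{Step 3: a summable bound.} We claim that
\begin{equation}\label{eq-tail}
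|\E_q\Delta_i|\ll\eps\theta^{i/4},\qquad2\le i\le3k .
\end{equation}
Let $p=j-[i/2]$, $z=\E_px_{j-i}$ and $z'=\E_px_{j-i+1}$. By Lemma~\ref{lem-future} and $S_{j-i}\ll S_{j-i+1}$,
\[
\Delta_i=\int_0^1\nabla G\big(z+\lambda(z'-z),f^jy\big)\,d\lambda\cdot(z'-z)+O\big(\eps\theta^{i/2}S_{j-i+1}\,\rho_j\big).
\]
The variable $S_{j-i+1}$ is $\cF_{j-1}$-measurable, and $j-i+1\ge q+k$. So the error term has conditional expectation $O(\eps\theta^{i/2})$. In the main term, $z$ and $z'$ are $\cF_p$-measurable, and $|z'-z|\ll\eps\rho_{j-i}$ by \eqref{eq-step}. By Lemma~\ref{lem-dec}, applying $\E_p$ to the main term gives $O(\theta^{i/4}\eps\rho_{j-i})$. Applying $\E_q$ proves \eqref{eq-tail}.

\emph{Step 4: a fixed value of $i$.} Fix $i\ge1$ and set $\Gamma_n(x,y)=1_{\Lambda_n}(y)\nabla G(x,f^iy)\cdot\tilde b(x,y)$. The function $\nabla G(\cdot,y)$ has modulus of continuity $C\rho\kappa$. So Lemma~\ref{lem-exc}(c) and \eqref{eq-step} give
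\[
|\Delta_i-\eps\Gamma_n(x_{j-i},f^{j-i}y)|\ll\rho_j\,\big\{\eps\kappa(C\delta_n)\rho+1_{\Lambda_n}\eps^2\rho^2+n^{-1}r_*\big\}\circ f^{j-i}.
\]
By \eqref{eq-quasi}, the right side has conditional expectation $o(\eps)+O(n^{-1})=o(\eps)$.

Lemma~\ref{lem-avg} applies to $\Gamma_n$ at the index $j-i$, with $\chi_n=C\min\{\rho_0,\eps^{-1}\}\min\{\rho_i,\eps^{-1}\}$ and $\E\chi_n\ll1$. Since $\rho_0\rho_i\in L^1$ and $1_{\Lambda_n}\to1$, we have $\bar\Gamma_n\to\Psi_i$ uniformly. Finally, $\Psi_i$ is bounded and uniformly continuous, and $\E_q|x_j-x_{j-i}|\ll i\eps$. Hence
\[
\E_q\{\Delta_i-\eps\Psi_i(x_j)\}=o(\eps).
\]
Together with \eqref{eq-tail} and the bound $|\Psi_i|\ll\theta^{i/4}$ from Corollary~\ref{cor-coeff}, this proves \eqref{eq-goal}.
\end{proof}

\section{Smooth approximation theorem}\label{sec-approx}

\subsection{Martingale approximation}

Fix $T>0$ and $g\in C_b^3$. Let $N=\lceil nT\rceil$, and for $0\le j\le N$ define
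\[
Z_j=g(x_j)-g(x_0)-\frac{\bar r}n\sum_{l<j}\cL_ng(x_l),\qquad M_j=\E_{j+k}Z_N .
\]
Both sequences are bounded uniformly in $n$, and $M_j$ is a martingale for the filtration $\cF_{j+k}$.

\begin{lemma}\label{lem-mart}
$\max_{j\le N}|M_j-Z_j|\to0$ in probability.
\end{lemma}

\begin{proof}
With $j'=\min\{j+6k,N\}$, we have
\[
M_j-Z_j=(\E_{j+k}Z_j-Z_j)+\E_{j+k}(Z_{j'}-Z_j)+\E_{j+k}(Z_N-Z_{j'}).
\]
The first term is $o(1)$ uniformly, by Lemma~\ref{lem-future} and the uniform equicontinuity of $\cL_ng$. The third is $o(1)$ uniformly, by Proposition~\ref{prop-one} with $q=j+k$. By \eqref{eq-step} and \eqref{eq-psi}, the second is $O(\Xi_n+k\eps)$, where
\[
\Xi_n=\max_{j\le N}\eps\sum_{l=j}^{j+k}\rho_l .
\]
The probability that $f^ly\notin\Lambda_n$ for some $l\le N+k$ tends to zero by Proposition~\ref{prop-rho}(b). Since $\rho\in L^{3/2}$, we have $\mu(\rho>n^{2/5})\ll n^{-3/5}$. So by \eqref{eq-quasi}, the probability that some window $[j,j+k]$ contains two indices with $\rho_l>n^{2/5}$ is $O(nk\,n^{-6/5})$. Outside these two events, $\Xi_n\le\delta_n+(k+1)\eps n^{2/5}\to0$.
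\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The statement about the coefficients is Corollary~\ref{cor-coeff}. Let $\hat x_j=\E_{j+k}x_j$ and $\widehat X_n(t)=\hat x_{[nt]}$. By Lemma~\ref{lem-future}, $\sup_j|\hat x_j-x_j|$ is negligible. In particular, the jumps of $\widehat X_n$ tend to zero uniformly.

\emph{Tightness.} Aldous's criterion \cite{Aldous} states that processes with tight initial values and tight maximal jumps are tight in the Skorokhod space if $\widehat X_n(\tau_n+s_n)-\widehat X_n(\tau_n)\to0$ in probability for all uniformly bounded stopping times $\tau_n$ and all constants $s_n\downarrow0$.

The indices $J=[n\tau_n]$ and $J'=[n(\tau_n+s_n)]$ are stopping times for $\cF_{j+k}$. Apply Lemma~\ref{lem-mart} to $g(x)=\exp(\mathrm i\,\lambda\cdot x)$, where $\lambda\in\R^d$ is fixed. By optional sampling,
\[
\E\exp\big(\mathrm i\,\lambda\cdot(\hat x_{J'}-\hat x_J)\big)-1=\E\big\{\overline{g(\hat x_J)}\,(M_{J'}-M_J)\big\}+O(s_n)+o(1)\to0 .
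\]
By L\'evy's continuity theorem, $\hat x_{J'}-\hat x_J\to0$ in probability. So $\widehat X_n$ is tight under $\PP$, with continuous limit points. The same is then true under the law of $\omega$, which has the form $h\,d\PP$.

\emph{Identification of the limit.} Let $g\in C_c^\infty$ and $0\le s<t\le T$. Let $w_n$ be the value of a fixed bounded continuous function at $(\widehat X_n(t_1),\dots,\widehat X_n(t_m))$, where $t_1,\dots,t_m\le s$. Both $w_n$ and $\E_kh$ are $\cF_{[ns]+k}$-measurable, so
\[
\E\{(\E_kh)\,w_n\,(M_{[nt]}-M_{[ns]})\}=0 .
\]
Since $k\to\infty$, we have $\E_kh\to h$ in $L^1$. By Lemma~\ref{lem-mart} and boundedness, $\E\{h\,w_n(Z_{[nt]}-Z_{[ns]})\}\to0$. Along the given subsequence, $\cL_ng\to\cL g$ uniformly, by equicontinuity. Hence every limit point of $\widehat X_n$ along that subsequence solves the martingale problem for $\bar r\cL$, started at $\xi$.

\emph{Return to the original time.} Let $r_j=\sum_{l<j}r\circ f^l$ and $J(t)=\max\{j:r_j\le u+t\}$. By the ergodic theorem, $J(nt)/n\to t/\bar r$ almost surely, uniformly on compact sets. With probability tending to one, $f^ly\in\Lambda_n$ for all $l\le N$. On this event, the solution of \eqref{eq-fs} satisfies $x(r_j-u)=x_j$ for $1\le j\le N$. By Lemma~\ref{lem-exc}(a), it also satisfies $|x(t)-x_{J(t)}|\ll\delta_n$ as long as $J(t)\le N$.

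Since $T$ is arbitrary and $\widehat X_n$ is tight with continuous limit points, $X_n(t)-\widehat X_n(t/\bar r)\to0$ in probability, uniformly on compact sets. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
If $X$ solves the martingale problem for $\cL$ from $\xi$, then
\begin{equation}\label{eq-gen}
\cL g(\xi)=\lim_{t\downarrow0}t^{-1}\{\E g(X(t))-g(\xi)\},\qquad g\in C_c^\infty .
\end{equation}
Under the hypothesis of (b), any two limit points of the precompact sequence $(A_n,V_n)$ therefore agree at every $\xi$. This proves (b).

The first assertion in (a) is immediate from Theorem~\ref{thm-main}. The martingale problem has a unique solution if $A$ and $V$ are bounded and continuous and $V$ is everywhere positive definite \cite[Theorem~7.2.1]{SV}.

Suppose instead that $b$ is regular in $C^2$. The proof of Corollary~\ref{cor-coeff} then applies with one more derivative, so $A$ and $DV$ are Lipschitz. Taking $g\ge0$ equal to $(\lambda\cdot(x-\xi))^2$ near $\xi$ in \eqref{eq-gen} shows that $V\ge0$. A nonnegative definite matrix function with bounded second derivatives has a Lipschitz square root \cite[Theorem~5.2.3]{SV}, and by mollification this applies to $V$. Uniqueness follows from It\^o's theory.
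\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm-L2}, \ref{thm-inf} and \ref{thm-L1}]
Take the coefficients in \eqref{eq-fs} to be $a(x)$ and $b(x)v(\omega)$. Theorems~\ref{thm-L2} and~\ref{thm-inf} fall under case (I), and Theorem~\ref{thm-L1} under case (II). We have
\[
V_n=b\Sigma_nb^T+o(1),\qquad A_n=a+\sum_{\beta,\gamma}E_n^{\beta\gamma}Db^\gamma\,b^\beta+o(1).
\]
In Theorems~\ref{thm-L2} and~\ref{thm-L1}, this holds with $(\Sigma_n,E_n)=(\Sigma,E)$. In Theorem~\ref{thm-inf}, the series are absorbed into the error because $n\eps_n^2\to0$, and $(\Sigma_n,E_n)$ is bounded because $|\tilde v|^2+\int_0^r|H||v|\,du\ll r^2$. Solutions of the limiting martingale problem are weak solutions of \eqref{eq-SDE}. If $Db$ is Lipschitz, then \eqref{eq-SDE} has Lipschitz coefficients. This proves everything except Theorem~\ref{thm-inf}(b).

The pair $(W_n,\BBW_n)$ solves \eqref{eq-ODE} on $\R^e\times\R^{e\times e}$ with $a=0$, $\xi=0$ and $b(x,\mathbf x)w=(w,x\otimes w)$. The corresponding solution of \eqref{eq-SDE} is $(W,\BBW)$. Multiply $b$ by a smooth cutoff equal to $1$ on a large ball. This changes neither process before it leaves the ball, and $(W,\BBW)$ stays in the ball up to time $T$ with probability close to one. So part (a) and the portmanteau theorem give \eqref{eq-IWIP} along every subsequence on which $(\Sigma_n,E_n)\to(\Sigma,E)$.

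The law of $(W,\BBW)$ determines $\Sigma$ and $E$, so (i) and (ii) are equivalent. Part (a) shows that (i) implies (iii). If (iii) holds, apply Corollary~\ref{cor-main}(b) to the cut-off system. Convergence of $V_n(0)$ and $A_n(0)$ then gives (i).
\end{proof}

\section{Optimality}\label{sec-opt}

The next result shows that slow variation of $\ell$ is needed even for the WIP. Compare Gou\"ezel's characterization of limit laws for Gibbs--Markov maps \cite{G10}.

\begin{prop}\label{prop-nec}
Assume \textup{(H1)} and \textup{(H2)} in discrete time, with $r$ depending only on $y_0$. Let $v=1-\bar r\,1_{\{u=0\}}$, which is regular and has mean zero. If $W_n$ converges weakly under $\nu$ to a nondegenerate Brownian motion for some $\eps_n\to0$, then $\ell$ is slowly varying.
\end{prop}

\begin{proof}
For $j\ge1$ we have $W_n((r_j-u)/n)=\eps_n(r_j-j\bar r)+O(\eps_nr)$. By the ergodic theorem and tightness of $W_n$,
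\[
\max_{j\le n}|\eps_n(r_j-j\bar r)-W_n(j\bar r/n)|\to0\quad\text{in probability}.
\]
The law of $y$ under $\nu$ is equivalent to $\mu$. So $\eps_n\max_{j<n}r\circ f^j\to0$ in $\mu$-probability. Moreover, no subsequence of $\eps_nr_n$ is asymptotically constant in $\mu$-probability.

Let $p_n=\mu(\eps_nr>1)$, and let $J$ be the number of $j<n$ with $\eps_nr\circ f^j>1$. By (H1), $\E J^2\le np_n+C(np_n)^2$. Hence $\mu(J>0)\ge np_n/(1+Cnp_n)$, and so $np_n\to0$.

Again by (H1), the variance of $\eps_n\sum_{j<n}(r1_{\{\eps_nr\le1\}})\circ f^j$ is $O(n\eps_n^2\ell(1/\eps_n))$. This sum equals $\eps_nr_n$ when $J=0$, so $\liminf n\eps_n^2\ell(1/\eps_n)>0$. Thus
\begin{equation}\label{eq-doa}
t^2\mu(r>t)=o(\ell(t))
\end{equation}
along the sequence $t=1/\eps_n$. Since $W_{n+1}(1)=(\eps_{n+1}/\eps_n)W_n(1)+O(\eps_{n+1})$, we have $\eps_{n+1}/\eps_n\to1$. By monotonicity, \eqref{eq-doa} holds as $t\to\infty$. Finally, $\ell(2t)-\ell(t)\le4t^2\mu(r>t)=o(\ell(t))$.
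\end{proof}

\begin{examp}[Lipschitz coefficients]\label{ex-Lip}
Work in discrete time with $r\equiv1$, $\eps=n^{-1/2}$ and independent fair signs $y_i$. Let $h$ be a bounded odd Lipschitz function with $h(s)=s\sin\log|s|$ near $0$. Take
\[
a=0,\qquad\xi=0,\qquad b(x)=\operatorname{diag}(1,h(x^1)),\qquad v=(y_1-y_0,\;y_0).
\]
Then $x^1(j)=\eps(y_j-y_0)$, and so
\[
X_n^2(1)=\eps h(2\eps)\,\#\{0\le j<n:y_j\ne y_0\}=\sin\log(2n^{-1/2})+o(1)\quad\text{almost surely}.
\]
Hence $X_n$ has no weak limit.
\end{examp}

\begin{examp}[WIP without convergence]\label{ex-osc}
Let the symbols be independent copies of $(r,\varsigma)$. Here $r$ is a positive integer with $\mu(r>t)\sim t^{-2}$, and $\varsigma$ is an independent fair sign. In continuous time, set
\[
v(y,u)=\varsigma\,\big(1,\;s(r)(1-2u/r)\big),\qquad s:\Z^+\to\{\pm1\},\qquad\eps_n=(n\log n)^{-1/2}.
\]
Then $\tilde v=(\varsigma r,0)$ and $\ell(t)\sim2\log t$, so $\Sigma_n\to\operatorname{diag}(1/\bar r,0)$. By Theorem~\ref{thm-inf}(a) with constant $b$, the WIP holds, with a limit that does not depend on $s$. On the other hand,
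\[
E_n^{12}=-\frac1{6\bar r\log n}\int_{\{r\le1/\eps_n\}}s(r)\,r^2\,d\mu .
\]
For $s\equiv1$, this tends to $-1/(6\bar r)$ while $\Sigma^{12}=0$, so the limiting integral is not Stratonovich. Now let $s=(-1)^i$ on $[t_i,t_{i+1})$, where $\log t_{i+1}/\log t_i\to\infty$. Then both $1/(6\bar r)$ and $-1/(6\bar r)$ are limit points of $E_n^{12}$. So all three conditions in Theorem~\ref{thm-inf}(b) fail.
\end{examp}

\section{Applications of Theorems~\ref{thm-inf} and~\ref{thm-L1}}\label{sec-app}

\subsection{Excursions with a profile}

For a Lipschitz path $P:[0,1]\to\R^e$ starting at $0$, let $\Area(P)=\frac12\int_0^1(P\otimes dP-dP\otimes P)$. Fix $I\in\R^e$ and a finite family of such paths ending at $I$. Suppose that each interval $[0,r(y)]$ is divided into pieces of lengths $R_1,\dots,R_\tau$, and that a path $P_j$ from the family is assigned to each piece. Let $\widehat H(y,\cdot)$ be the concatenation of the paths $u\mapsto R_jP_j(u/R_j)$. In discrete time, interpolate $H$ linearly.

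\begin{prop}\label{prop-prof}
Suppose that $\mu(r>t)\sim\bar r\sigma^2t^{-2}$ with $\sigma>0$, and that $\zeta=\sup_u|H-\widehat H|$ lies in $L^2$. Let $\eps_n=(n\log n)^{-1/2}$. Then $\Sigma_n\to\sigma^2I\otimes I$ and
\[
E_n=\frac{\sigma^2}2I\otimes I+\frac1{\bar r\log n}\int_{\{r\le1/\eps_n\}}\sum_{j=1}^\tau R_j^2\Area(P_j)\,d\mu+o(1).
\]
\end{prop}

\begin{proof}
We have $\tilde v=rI+O(\zeta)$. Both $H$ and $\widehat H$ have total variation $O(r)$, so integration by parts gives
\[
\int_0^rH\otimes v\,du+O(r\zeta+r)=\int_0^r\widehat H\otimes d\widehat H=\frac{r^2}2I\otimes I+\sum_jR_j^2\Area(P_j).
\]
Now $\ell(t)\sim2\bar r\sigma^2\log t$. By the Cauchy--Schwarz inequality, $\int_{\{r\le t\}}(r\zeta+\zeta^2+r)\,d\mu\ll\ell(t)^{1/2}$. The result follows.
\end{proof}

If the area term tends to zero and $Db$ is Lipschitz, then Theorem~\ref{thm-inf} gives $X_n\to_wX$, where
\begin{equation}\label{eq-strat}
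dX=a(X)\,dt+\sigma\,b(X)I\circ dB
\end{equation}
and $B$ is a standard one-dimensional Brownian motion.

\subsection{Intermittent maps}

Let $Tz=z(1+2^\gamma z^\gamma)$ on $[0,\frac12]$ and $Tz=2z-1$ on $(\frac12,1]$, where $0<\gamma<1$. Let $h$ be the invariant density, and let $v$ be H\"older with exponent $\eta$ and mean zero. The first return to $(\frac12,1]$ defines a Young tower. It is standard \cite{LSV,G04} that
\[
\mu(r>t)\sim\tfrac14\bar r\,h(\tfrac12)(\gamma t)^{-1/\gamma},\qquad T^uz\ll(r(z)-u)^{-1/\gamma}\quad(1\le u<r(z)).
\]
It follows that
\begin{equation}\label{eq-LSV}
\sum_{u<r}|v(T^uz)-v(0)|\ll r^s\qquad\text{for every }s>\max\{0,1-\eta/\gamma\}.
\end{equation}
The range $\gamma<\frac12$ is covered by Theorem~\ref{thm-L2}.

\begin{cor}
Let $a$ be bounded and Lipschitz, and let $b\in C_b^2$.
\begin{enumerate}
\item[(a)] If $\gamma=\frac12$ and $\eps_n=(n\log n)^{-1/2}$, then $X_n$ converges weakly to the solution of \eqref{eq-strat} with $I=v(0)$ and $\sigma^2=h(\frac12)$.
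\item[(b)] If $\frac12\le\gamma<1$, $v(0)=0$ and $\eta>\gamma-\frac12$, then the conclusion of Theorem~\ref{thm-L1} holds.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Proposition~\ref{prop-prof} with $\tau=1$ and $P(t)=t\,v(0)$, which has zero area. By \eqref{eq-LSV}, $\zeta\ll r^s$ for some $s<1$, so $\zeta\in L^2$. For (b), choose $s$ in \eqref{eq-LSV} with $2s<1/\gamma$, and take $Q=Cr^{2s}\in L^1$.
\end{proof}

\subsection{The stadium billiard}

Consider the collision map, with its Liouville measure, for the stadium bounded by two unit semicircles and two segments of length $L$. Let $v$ be H\"older with exponent $\eta<1$ and mean zero. For $t\in[0,1]$, let $w(t)$ be the average of $v$ over the two perpendicular collisions with the segments at distance $tL$ from their left ends.

\begin{cor}
Let $a$ be bounded and Lipschitz, let $b\in C_b^2$, and let $\eps_n=(n\log n)^{-1/2}$. Then $X_n$ converges weakly to the solution of \eqref{eq-strat} with
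\[
I=\int_0^1w(t)\,dt,\qquad\sigma^2=\frac{4+3\log3}{4-3\log3}\cdot\frac{L^2}{4(\pi+L)}.
\]
\end{cor}

\begin{proof}
Let $Y$ be the set of collisions with a semicircle that do not follow a collision with the same semicircle. Let $\mu_Y$ be the normalized Liouville measure on $Y$, and let $R$ be the first return time. We use the following known facts \cite{CZ,BG,LMM}.
\begin{itemize}
\item The first return map is modeled by a Young tower whose return time $\tau$ has exponential tails. The collision map is modeled by the tower with return time $r=R_1+\dots+R_\tau$, where the $R_j$ are the successive values of $R$.
\item An excursion from $Y$ consists of $R'$ collisions with one semicircle followed by $R''$ collisions with the segments. We have $\mu_Y(R'>t)\ll t^{-3}$ and $\mu_Y(R''>t)\ll t^{-2}$.
\item The function $R$ satisfies a nondegenerate central limit theorem with normalization $\sqrt{n\log n}$. Consequently $\mu(r>t)\sim\bar r\sigma^2t^{-2}$ for some $\sigma>0$ \cite[Lemma~4.1]{LMM}.
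\end{itemize}
For a function $\psi$ on $Y$ with successive values $\psi_j$, we have $\int\sum_{j\le\tau}\psi_j\,d\mu=\bar\tau\int\psi\,d\mu_Y$, where $\bar\tau=\int\tau\,d\mu$.

The $R''$ collisions alternate between the two segments and are equally spaced horizontally. When $R''\ge2$, they make an angle $O(1/R'')$ with the normal, and the $i$th lies at distance $iL/R''+O(1/R'')$ from the end at which the particle enters. Accordingly, assign the profile
\[
P^+(t)=\int_0^tw(s)\,ds\qquad\text{or}\qquad P^-(t)=\int_0^tw(1-s)\,ds
\]
to an excursion that crosses from left to right or from right to left respectively. Both paths end at $I$, and $\Area(P^-)=-\Area(P^+)$.

Comparing Riemann sums with integrals gives $\zeta\ll\sum_{j\le\tau}\psi_j$, where $\psi=R'+R^{1-\eta}$. This function lies in $L^p(Y)$ for some $p>2$. Since $\zeta^p\ll\tau^{p-1}\sum_j\psi_j^p$ and $\tau$ has all moments, H\"older's inequality gives $\zeta\in L^2$. So Proposition~\ref{prop-prof} applies.

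Reflection in the short axis of the table preserves $\mu_Y$ and $R$, and exchanges $P^+$ and $P^-$. Hence
\[
\int\sum_j1_{\{R_j\le t\}}R_j^2\Area(P_j)\,d\mu=0 .
\]
Replacing $1_{\{R_j\le t\}}$ by $1_{\{r\le t\}}$ changes this integral by $O(t\int_{\{r>t\}}r\,d\mu)=O(1)$. So the area term in Proposition~\ref{prop-prof} tends to zero, and we obtain \eqref{eq-strat}. Finally, the case $a=0$, $b=1$, $d=e=1$ is the central limit theorem of \cite[Theorem~1.1]{BG}, which identifies $\sigma^2$.
\end{proof}

\end{document}
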